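# MERGERS, TAX AND THE COHERENCE OF RUIN IN THE LÉVY INSURANCE RISK MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest initial capital that keeps the probability of ultimate ruin below a given level is a Value-at-Risk, and so is not expected to be subadditive. We prove that in the Lévy insurance risk model it always is, at every level and whatever the claim sizes and the dependence between lines. The reason is that the reciprocal of the scale function is jointly convex in the risk process and the capital. Any number of independent lines can moreover be pooled with at most three times the largest stand-alone capital. Among the general tax structures of Kyprianou and Zhou, flat rates are the only ones that preserve subadditivity. We also give an explicit allocation of capital in the core, and a necessary and sufficient condition for a reinsurance treaty to minimise the exact probability of ruin.

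*Keywords:* Lévy insurance risk process; scale function; ruin; coherent risk measure; tax; capital allocation; reinsurance.

*2020 Mathematics Subject Classification:* Primary 91G05; 60G51. Secondary 91G70.

## 1. Introduction and main results

Fluctuation theory expresses the ruin probability of a Lévy insurance risk process through a single scale function. It does the same when tax is paid on a loss-carry-forward basis, at a flat rate [1, 2] or under a general tax structure [3, 15]. These identities describe one company at a time. They leave open a basic question about using ruin to set capital: if two insurers each hold enough to keep their ruin probability below $\varepsilon$, is their combined capital enough for the merged company?

The capital in question is a quantile of the maximal aggregate loss. It was considered as a risk measure in [7] and studied in [22]. It is monotone, positively homogeneous and cash invariant, so the only coherence axiom of [4] at issue is subadditivity. Quantiles notoriously violate this axiom, and coherent substitutes have been developed for that reason [5, 17]. The positive results we know of concern special situations: exchangeable claims [22], Brownian lines [8], and convex order comparisons for linear sharing rules [9]. Over a finite horizon, diversification can even increase the probability of ruin [18].

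In this paper we show that for ultimate ruin the answer is always yes. We then determine which tax structures preserve this property, and use the underlying convexity to treat capital allocation and reinsurance.

Let $Y$ be a real-valued Lévy process with $Y_0=0$ and no positive jumps. Write $\psi(\lambda)=\log\mathbb E(e^{\lambda Y_1})$ and $\mu=\mathbb E(Y_1)\in[-\infty,\infty)$. Unless $Y$ has non-increasing paths, its scale functions $W^{(q)}$, $q\ge0$, vanish on $(-\infty,0)$, are continuous on $[0,\infty)$, and satisfy
$$\int_0^\infty e^{-\lambda x}W^{(q)}(x)\,dx=\frac1{\psi(\lambda)-q}\tag{1}$$
for large $\lambda$. A pure positive drift is allowed here. If $Y$ has non-increasing paths we set $1/W^{(q)}=0$. We write $W=W^{(0)}$, and derivatives of scale functions are taken from the right.

We use the following standard facts; see [14, Chapter 8]. The function $W$ is positive, non-decreasing and absolutely continuous on $(0,\infty)$, and $h=W'/W$ is non-increasing and right-continuous. If $Y$ has bounded variation then $W(0)>0$. Otherwise $W(0)=0$ and $W'(0+)\in(0,\infty]$. When $\mu>0$, the probability of survival with capital $x$ is
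$$\varphi(x):=\mathbb P(x+Y_t\ge0\text{ for all }t\ge 0)=\mu W(x).\tag{2}$$
Thus $\varphi$ is the distribution function of the maximal aggregate loss $-\inf_tY_t$. We write $\varphi^{*2}$ for the distribution function of the sum of two independent copies of this loss.

Following [15], a *tax structure* is a measurable function $\gamma:[0,\infty)\to[0,1)$. With $S_t=\sup_{u\le t}Y_u$, the surplus after tax is
$$U_t=x+Y_t-\int_0^t\gamma(x+S_u)\,dS_u .$$
Put $G(s)=\int_0^s(1-\gamma(u))\,du$. We assume that
$$\int_0^\infty e^{-\beta G(s)}\,ds<\infty\quad\text{for some }\beta>0.\tag{3}$$
This holds whenever $\gamma$ is bounded away from $1$. It says only that some Brownian motion with drift survives the tax with positive probability. For $\mu>0$, the two-sided exit identity of [15], with $q=0$ and the upper level sent to infinity, gives the survival probability of $U$ as
$$\varphi^\gamma(x)=\exp\Big\{-\int_x^\infty h\big(x+G(s)-G(x)\big)\,ds\Big\},\qquad x>0.\tag{4}$$
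For constant $\gamma$ this is the tax identity $\varphi^\gamma=\varphi^{1/(1-\gamma)}$ of [1, 2]. The *required capital* at level $\varepsilon\in(0,1)$ is
$$\rho^\gamma_\varepsilon(Y)=\inf\{x>0:\varphi^\gamma(x)\ge1-\varepsilon\},$$
with $\inf\emptyset=\infty$. We write $\rho_\varepsilon$ when there is no tax.

A *portfolio* is a $d$-dimensional Lévy process $\mathbf X=(X^1,\dots,X^d)$ whose coordinates, called *lines*, have no positive jumps. The lines may have common claims and correlated Gaussian parts. The merged business is $X=X^1+\dots+X^d$. In statements about a portfolio, a subscript $i$ refers to $X^i$, and quantities without a subscript refer to $X$.

**Theorem 1 (Merger inequalities).**

*(i) For every portfolio, every $q\ge0$ and all $x_1,\dots,x_d>0$,*
$$\frac1{W^{(q)}(x_1+\dots+x_d)}\le\sum_{i=1}^d\frac1{W_i^{(q)}(x_i)}.\tag{5}$$

*(ii) If the lines are independent and every $\mu_i>0$, then for all $x>0$,*
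$$\frac1{W(3x)}\le\sum_{i=1}^d\frac1{W_i(x)}.\tag{6}$$

When every $\mu_i>0$, the case $q=0$ of (5) can be written as
$$\frac{1-\varphi(x_1+\dots+x_d)}{\varphi(x_1+\dots+x_d)}\le\sum_{i=1}^d\frac{\mu_i}{\mu}\cdot\frac{1-\varphi_i(x_i)}{\varphi_i(x_i)}.$$
In words, the odds of ruin after a merger are at most the profit-weighted average of the odds before it.

**Theorem 2 (Required capital and tax).** *Let $\gamma$ be a tax structure satisfying (3).*

*(i) Suppose that $\gamma$ is almost everywhere constant, possibly zero. For every $\varepsilon\in(0,1)$ and every portfolio with all $\mu_i>0$,*
$$\rho^\gamma_\varepsilon(X)\le\sum_{i=1}^d\rho^\gamma_\varepsilon(X^i).$$
*If the lines are independent then also $\rho^\gamma_\varepsilon(X)\le3\max_i\rho^\gamma_\varepsilon(X^i)$.*

*(ii) Suppose that $\gamma$ is not almost everywhere constant. For every sufficiently small $\varepsilon$ there is a portfolio of two Cramér–Lundberg lines with bounded claims such that*
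$$\rho^\gamma_\varepsilon(X^1)=\rho^\gamma_\varepsilon(X^2)=0<\rho^\gamma_\varepsilon(X^1+X^2).$$

For the next result, let $\Sigma$ be the Gaussian covariance matrix of $\mathbf X$ and put $\sigma_i=\sum_j\Sigma_{ij}$. Let $\nu$ be the Lévy measure of $-\mathbf X$, and write $|y|=y_1+\dots+y_d$.

**Theorem 3 (Allocation of capital).** *Suppose that $\mu>0$ and $x=\rho_\varepsilon(X)>0$. Define*
$$k_i=\frac1{\mu\varphi'(x)}\Big\{\sigma_i(\varphi^{*2})'(x)+\int y_i\big[\varphi^{*2}(x)-\varphi^{*2}(x-|y|)\big]\nu(dy)-\mu_i\big[\varphi(x)-\varphi^{*2}(x)\big]\Big\}.\tag{7}$$
*Then $\sum_ik_i=\rho_\varepsilon(X)$, and*
$$\sum_i\theta_ik_i\le\rho_\varepsilon\Big(\sum_i\theta_iX^i\Big)\quad\text{for all }\theta\in[0,\infty)^d.$$
*In particular, no group of lines is charged more than it would need on its own.*

The last theorem concerns a single Cramér–Lundberg process with capital $x>0$ and premium rate $c$. Its claims have finite Lévy measure $\nu$ on $(0,\infty)$. A *treaty* is a measurable function $r$ with $0\le r(y)\le y$, where $r(y)$ is the part retained of a claim of size $y$. The net premium rate is
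$$c_r=c-\int\pi(y-r(y))\,\nu(dy),$$
where $\pi$ is convex, increasing and continuously differentiable, with $\pi(0)=0$. We assume that
$$\int y\pi'(y)\,\nu(dy)<\infty,\qquad\int y\,\nu(dy)<c<\int\pi(y)\,\nu(dy).$$
So the business is profitable, but ceding all of it is not. A subscript $r$ refers to the retained business. We call $r$ *profitable* if $\mu_r>0$, and in that case we put
$$m_r(z)=\frac{\varphi_r(x)-\varphi^{*2}_r(x-z)}{\varphi_r(x)-\varphi^{*2}_r(x)},\qquad z\ge0 .$$

**Theorem 4 (Optimal reinsurance).**

*(i) The map $r\mapsto\varphi_r(x)$ is quasi-concave and attains its maximum.*

*(ii) A profitable treaty $r$ is a maximiser if and only if, for $\nu$-almost every $y$, the point $r(y)$ minimises over $[0,y]$ the convex function*
$$H_y(z)=\pi(y-z)+\int_0^zm_r(u)\,du.\tag{8}$$

*(iii) If $\pi$ is linear, then the survival probability under the excess-of-loss treaty $r(y)=y\wedge M$ is a quasi-concave, that is unimodal, function of $M$.*

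**Remark 1.** By Theorem 2(i), $\rho_\varepsilon$ is a coherent risk measure on the cone spanned by the lines of any portfolio. Since this holds for all $\varepsilon$ at once, every mixture of quantiles of the maximal aggregate loss is subadditive too.

Both the infinite horizon and the absence of positive jumps are needed. Let $N^1,N^2$ be independent Poisson processes of rate $\ell$.

First take $X^i_t=ct-N^i_t$ over a horizon $T$, with $\ell<c<1/(2T)$ and $\varepsilon=1-e^{-\ell T}$. Neither line needs capital. With capital below $1-2cT$, however, the sum is ruined by time $T$ with probability $1-(1-\varepsilon)^2>\varepsilon$.

Next take $X^i=KN^0-N^i$, where $N^0$ is a further independent Poisson process of rate $1$, and let $\ell/(1+\ell)<\varepsilon<2\ell/(1+2\ell)$. For large $K$ we have $\rho_\varepsilon(X^i)=0$, whereas $\rho_\varepsilon(X^1+X^2)\ge1$.

**Remark 2.** The constant $3$ does not depend on the number of lines, their tails or $\varepsilon$. We have not determined the best constant, but it is at least $71/42>1.69$. To see this, borrow the numbers $(j_1,\dots,j_4)=(1,2,6,42)$ from bin packing [16]. Let $X^i_t=t-N^i_t/j_i$, where the $N^i$ are independent Poisson processes of rates $\varepsilon^{1/(j_i+1)}$.

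With unit capital, line $i$ needs at least $j_i+1$ descending ladder steps to be ruined, so $\rho_\varepsilon(X^i)\le1$. With a fixed capital below $\sum_i1/j_i=71/42$, the sum is ruined if each line has a claim in a short initial interval. That event has probability of order $\varepsilon^{1805/1806}$, which exceeds $\varepsilon$ when $\varepsilon$ is small.

**Remark 3.** Theorem 3 identifies $(k_i)$ with the gradient, or Euler, allocation wherever the latter exists. For Brownian lines, (7) reduces to $k_i=x\big(2\sigma_i/\sum_j\sigma_j-\mu_i/\mu\big)$, in agreement with [8].

**Remark 4.** Results like Theorem 4 are known when the adjustment coefficient is used as a proxy for the ruin probability [11, 23]. Exact minimisation was studied numerically in [10]. The optimality of excess-of-loss cover for linear $\pi$ is classical and rests on the comparison of [19], which we also use for part (iii).

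The criterion in (ii) is implicit, since $m_r$ depends on $r$, but it certifies global optimality and needs no exponential moments. For example, if $\pi(z)=(1+\vartheta)z$, then any profitable retention $M\in(0,x)$ with $m_r(M)=1+\vartheta$ is optimal among all treaties.

## 2. Proofs of main results

The idea is that $1/W(b)$ is the smallest long-run rate at which dividends must be paid to hold a surplus in $[0,b]$ when capital injections are available. Companies that merge can keep their former dividend and injection policies, so this rate is subadditive.

The ingredients of this observation are known. Lemma 1 is the minimality of two-sided reflection; see [12] for background. The convexity of the loss rate of a finite buffer in its size and service rate was proved in [13]. Lemma 2 is a case of a formula in [6], and the link between finite and infinite dams goes back to [21]. We include short proofs of both lemmas.

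Fix $b>0$ and a càdlàg function $f$ with $f(0)=0$ and no positive jumps. Call a pair $(L,R)$ of non-negative, non-decreasing functions *admissible* if $0\le f-L+R\le b$. Set $s_0=0$ and, for $n\ge0$,
$$t_n=\inf\Big\{t>s_n:f(t)-\inf_{[s_n,t]}f>b\Big\},\qquad s_{n+1}=\inf\Big\{t>t_n:\sup_{[t_n,t]}f-f(t)>b\Big\}.$$
These times have no finite accumulation point, because $f$ is càdlàg. Define
$$D(t)=\begin{cases}\inf_{[s_n,t]}f,&s_n\le t<t_n,\\ \sup_{[t_n,t]}f-b,&t_n\le t<s_{n+1}.\end{cases}$$
Then $0\le f-D\le b$. Since $f$ has no positive jumps, $D$ is continuous at $t_n$ and is continuous and non-decreasing on $[t_n,s_{n+1})$. It is non-increasing on $[s_n,t_n]$, and any jump at $s_n$ is downwards.

Let $L^*(t)$ and $R^*(t)$ be the total increase and total decrease of $D$ on $[0,t]$. Then $(L^*,R^*)$ is admissible, and $L^*$ is continuous.

**Lemma 1.** *Every admissible pair satisfies $L\ge L^*$ and $R\ge R^*$.*

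*Proof.* Suppose that $L^*(s_n)\le L(s_n)$, which is true for $n=0$. For $s_n\le t\le t_n$ we have $L^*(t)=L^*(s_n)\le L(t)$ and
$$R^*(t)=\sup_{v\in[s_n,t]}\{L^*(s_n)-f(v)\}\le\sup_{v\in[s_n,t]}\{L(v)-f(v)\}\le R(t).$$
For $t_n\le t<s_{n+1}$ we then have $R^*(t)=R^*(t_n)\le R(t)$ and
$$L^*(t)=\sup_{v\in[t_n,t]}\{f(v)-b+R^*(t_n)\}\le\sup_{v\in[t_n,t]}\{f(v)-b+R(v)\}\le L(t).$$
Continuity of $L^*$ gives $L^*(s_{n+1})\le L(s_{n+1})$, completing the induction. ∎

**Lemma 2.** *If $f$ is the path of $Y$, then for $q>0$,*
$$q\,\mathbb E\int_0^\infty e^{-qt}\,dL^*(t)=\frac1{W^{(q)}(b)}.$$

*Proof.* If $Y$ is non-increasing then $L^*=0$. If $Y_t=ct$ with $c>0$, then $L^*(t)=(ct-b)^+$ and $W^{(q)}(b)=e^{qb/c}/c$. The claim holds in both cases.

Otherwise, abbreviate $w=W^{(q)}(b)$, $w'=W^{(q)\prime}(b)$ and $z=1+q\int_0^bW^{(q)}(u)\,du$. The first passage identities for $Y$ reflected at its infimum and at its supremum [14, Chapters 8 and 10] state that
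$$\mathbb E\,e^{-qt_0}=\frac1z,\qquad\mathbb E\,e^{-q(s_1-t_0)}=z-\frac{qw^2}{w'},\qquad\mathbb E\int_{t_0}^{s_1}e^{-q(t-t_0)}\,dL^*(t)=\frac w{w'}.$$
By the strong Markov property at the times $t_n$ and $s_n$,
$$\mathbb E\int_0^\infty e^{-qt}\,dL^*(t)=\frac w{zw'}\sum_{n\ge0}\Big(1-\frac{qw^2}{zw'}\Big)^n=\frac1{qw}.\qquad∎$$

*Proof of Theorem 1(i).* Let $(L_i^*,R_i^*)$ be the least admissible pair for the path of $X^i$ and the width $x_i$. Then $(\sum_iL_i^*,\sum_iR_i^*)$ is admissible for the path of $X$ and the width $\sum_ix_i$. Lemma 1 gives $L^*\le\sum_iL_i^*$ along every path. Since
$$\int_0^\infty e^{-qt}\,dL^*(t)=q\int_0^\infty e^{-qt}L^*(t)\,dt,$$
Lemma 2 gives (5) for $q>0$. Now let $q\downarrow0$. ∎

We record two facts for later use. First, (1) shows that the scale function of $aY$ is $a^{-1}W(\cdot/a)$ for $a>0$. Hence, writing $W_\theta$ for the scale function of $\sum_i\theta_iX^i$, Theorem 1(i) shows that
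$$F(\theta,u)=1/W_\theta(u)\ \text{ is convex and positively homogeneous on }[0,\infty)^d\times(0,\infty).\tag{9}$$

Second, suppose that two Laplace exponents satisfy $\psi_0(\lambda)-\psi_1(\lambda)=\lambda^2\int_0^\infty e^{-\lambda z}A(z)\,dz$ for a continuous function $A$. Comparing Laplace transforms shows that their scale functions satisfy
$$W_1(x)-W_0(x)=\int_{[0,x]}A(x-z)\,(dW_0*dW_1)(dz).\tag{10}$$
We apply this with the help of the identity $1-e^{-\lambda y}=\lambda^2\int_0^\infty e^{-\lambda z}(y\wedge z)\,dz$.

For independent lines we need to bound a quantity that is additive over the lines. Suppose that $Y$ has mean $\mu>0$, Gaussian coefficient $\sigma$, and jumps of size at most $1$. Let $\nu$ be the Lévy measure of $-Y$. Then $\psi(-u)=u(\kappa(u)-\mu)$ for $u>0$, where
$$\kappa(u)=\frac{\sigma^2}2u+\int_0^1(e^{uz}-1)\,\nu(z,\infty)\,dz .$$

**Lemma 3.** *In this setting put $I=1/W(1)-\mu$ and $\alpha(u)=(1-e^{-2u})/(2u)$. Then, for all $u>0$,*
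$$\kappa(u)\le(1-\alpha(u))\,\mu+(e^{2u}-1)\,I.\tag{11}$$
*Moreover, $I>0$ unless $Y$ is a pure drift.*

*Proof.* For a pure drift, $\kappa=I=0$. Otherwise $\kappa$ is convex and increases from $0$ to $\infty$, so $\kappa(v)=\mu$ for some $v>0$. Up to and including the time of ruin with unit capital, the martingale $e^{-vY}$ is bounded by $e^{2v}$. It tends to zero on survival. Optional stopping gives $1-\varphi(1)\ge e^{-2v}$, which by (2) means
$$I\ge\frac{\mu}{e^{2v}-1}.$$
Put $\xi=(e^{2u}-1)/(e^{2v}-1)$. It is therefore enough to prove that $\kappa(u)/\kappa(v)\le1-\alpha(u)+\xi$.

Suppose that $u\ge v$. By convexity of $w\mapsto w^{u/v}$, the ratio $(e^{uz}-1)/(e^{vz}-1)$ is non-decreasing in $z>0$. Its limit at $z=0$ is $u/v$. Hence $\kappa(u)/\kappa(v)\le\xi$.

Suppose that $u<v$. Convexity of $\kappa$ gives $\kappa(u)/\kappa(v)\le u/v$. The logarithmic mean
$$\ell(o)=\frac1{\log(1+1/o)}=\int_0^1o^t(1+o)^{1-t}\,dt$$
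is concave in $o>0$. At $o_u=1/(e^{2u}-1)$ we have $\ell(o_u)=1/(2u)$ and $o_u\ell'(o_u)/\ell(o_u)=\alpha(u)$. Bounding $\ell$ by its tangent at $o_u$ gives
$$\frac uv=\frac{\ell(o_v)}{\ell(o_u)}\le1-\alpha(u)+\alpha(u)\xi\le1-\alpha(u)+\xi.\qquad∎$$

*Proof of Theorem 1(ii).* By scaling we may take $x=1$. Replace each claim $y$ in each line by $y\wedge1$. For a process whose claims have Lévy measure $\nu$, apply (10) with
$$A(z)=\int(y\wedge z-y\wedge1\wedge z)\,\nu(dy).$$
This function is non-negative and vanishes on $[0,1]$. So capping the claims leaves the scale function unchanged on $[0,1]$ and does not increase it elsewhere.

Independent lines do not jump simultaneously, so capping the lines amounts to capping their sum. It therefore suffices to prove (6) when all jumps have size at most $1$.

By independence, $\kappa=\sum_i\kappa_i$. Put $\bar I=\sum_i(1/W_i(1)-\mu_i)$. If $\bar I=0$, all the lines are pure drifts and (6) is an equality. Otherwise choose $u>0$ with $(e^{3u}-1)\bar I=\mu$. We have
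$$e^{3u}-1\ge2e^{2u}\sinh u\ge2ue^{2u},$$
so summing (11) over the lines gives
$$\frac{\kappa(u)}\mu\le1-\alpha(u)+\frac{e^{2u}-1}{e^{3u}-1}\le1 .$$
Thus $e^{-uX}$ is a supermartingale, and $1-\varphi(3)\le e^{-3u}$. Consequently
$$\frac1{W(3)}\le\frac\mu{1-e^{-3u}}=\mu+\bar I=\sum_i\frac1{W_i(1)}.\qquad∎$$

*Proof of Theorem 2(i).* By the tax identity, $\rho_\varepsilon^\gamma=\rho_{\varepsilon'}$ with $1-\varepsilon'=(1-\varepsilon)^{1-\gamma}$. We may therefore take $\gamma=0$. If $x_i>\rho_\varepsilon(X^i)$, then $1/W_i(x_i)\le\mu_i/(1-\varepsilon)$. By (5), $1/W(\sum_ix_i)\le\mu/(1-\varepsilon)$, so $\sum_ix_i\ge\rho_\varepsilon(X)$. The second assertion follows from (6) in the same way. ∎

*Proof of Theorem 2(ii).* By (3), $G$ is a bijection of $[0,\infty)$, and $G'>0$ almost everywhere. Its inverse $P$ is therefore absolutely continuous, with a density $p\ge1$. Condition (3) reads $\int_0^\infty e^{-\beta y}p(y)\,dy<\infty$. The tax is almost everywhere constant exactly when $P$ is linear. We exhibit two situations in which the conclusion holds, and then show that $P$ is linear if neither occurs.

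*Step 1: an expansion.* For a Cramér–Lundberg process with premium rate $c$ and Lévy measure $\nu$, put $a(y)=\nu(y,\infty)/c$. Every bounded, non-increasing, right-continuous $a\ge0$ with $\int a<1$ arises in this way, and
$$cW(y)=1+\sum_{n\ge1}\int_0^ya^{*n}(z)\,dz .$$
By (4) and monotone convergence, as $x\downarrow0$ the quantity $-\log\varphi^\gamma(x)$ increases to
$$T(a)=\int_0^\infty h(G(s))\,ds=\int_0^\infty p(y)h(y)\,dy.$$
Hence the required capital is zero if and only if $T(a)\le\eta$, where $\eta=-\log(1-\varepsilon)$.

If $a$ is supported in a fixed interval $[0,K]$, then $a^{*n}(y)\le(C\|a\|_\infty)^ne^{-\beta y}$ with $C=(1+K)e^{\beta K}$. We may thus expand $h=W'/W$ under the integral. It follows that $t\mapsto T(ta)$ is continuous for small $t$, and that
$$T(a)=\Lambda(a)+Q(a)+O(\|a\|_\infty^3),\tag{12}$$
where
$$\Lambda(a)=\int_0^\infty p(y)a(y)\,dy,\qquad Q(a)=\int_0^\infty p(y)\Big\{(a*a)(y)-a(y)\int_0^ya(z)\,dz\Big\}\,dy.$$
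We regard $\Lambda$ and $Q$ as a linear and a quadratic form on signed functions.

*Step 2: common claims.* Suppose that $P(y_1+y_2)=k\,(P(y_1)+P(y_2))$ for some $y_1,y_2>0$ and $k>1$. Let $N$ be a Poisson process of rate $t=2\eta/(1+k)$, and put $X^i_s=P(y_i)s-y_iN_s$. By (12), $T=t+O(t^2)$ for each line, whereas $T=kt+O(t^2)$ for their sum. For small $\eta$ the former is less than $\eta$ and the latter is greater, as required.

*Step 3: independent claims.* Suppose that $\Lambda(b)=0$ and $Q(b)<0$ for some real $b\in C_c^\infty(0,\infty)$. Let $a_0(y)=C_0(K-y)^+$, with $K$ beyond the support of $b$ and $C_0\ge\|b'\|_\infty$. Then the functions $a_0\pm b$ are non-negative and non-increasing.

For small $\eta$ there are numbers $t_\pm=\eta/\Lambda(a_0)+O(\eta^2)$ such that $a_\pm=t_\pm(a_0\pm b)$ satisfy $T(a_\pm)=\eta$. Take independent lines with unit premium rates corresponding to $a_+$ and $a_-$. Neither needs capital. Their sum corresponds to $(a_++a_-)/2$. By (12) and the parallelogram law,
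$$T\Big(\frac{a_++a_-}2\Big)-\eta=-Q\Big(\frac{a_+-a_-}2\Big)+O(\eta^3)=-\frac{Q(b)}{\Lambda(a_0)^2}\,\eta^2+O(\eta^3).$$
This is positive for small $\eta$, as required.

*Step 4: two intervals of convexity.* Assume now that neither situation occurs. Then $P$ is subadditive, and
$$Q(b)\ge0\quad\text{for all real }b\in C_c^\infty(0,\infty)\text{ with }\Lambda(b)=0.\tag{13}$$
For real $B\in C_c^\infty(0,\infty)$ put $J(B)=-\int p\,(B^2)'$, so that
$$Q(B')=\int p\,(B'*B')+\tfrac12J(B).$$

We claim that $J$ cannot be negative at two functions $B_1,B_2$ with disjoint supports. Suppose that it is. For each $\omega>0$, choose complex $z_1,z_2$ with $|z_1|^2+|z_2|^2=1$ such that
$$Z(y)=\chi(y)e^{\mathrm i\omega y},\qquad\chi=z_1B_1+z_2B_2,$$
satisfies $\Lambda(Z')=0$. By (13),
$$0\le Q(\operatorname{Re}Z')+Q(\operatorname{Im}Z')=\int p\,(Z*\bar Z)''+\tfrac12\big(|z_1|^2J(B_1)+|z_2|^2J(B_2)\big).$$
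On the other hand,
$$(Z*\bar Z)(y)=e^{-\mathrm i\omega y}\int\chi(s)\bar\chi(y-s)e^{2\mathrm i\omega s}\,ds$$
is supported in a fixed compact set. Repeated integration by parts shows that its second derivative tends to zero uniformly as $\omega\to\infty$. This is a contradiction, and the claim follows.

Let $K\in[0,\infty]$ be the supremum of those $k\ge0$ for which $J\ge0$ on $C_c^\infty(0,k)$. Then $J\ge0$ on $C_c^\infty(0,K)$. By the claim, $J\ge0$ on $C_c^\infty(K,\infty)$ as well.

Now let $f\ge0$ be a test function on either of these intervals, and let $\zeta$ be a test function on the same interval with $\zeta=1$ on the support of $f$. Taking $B=\zeta\sqrt{f+\delta}$ and letting $\delta\downarrow0$ gives $-\int pf'\ge0$. Thus $P$ is convex on each of $(0,K)$ and $(K,\infty)$.

*Step 5: linearity.* A convex function vanishing at zero is superadditive. Since $P$ is also subadditive, it is linear if $K\in\{0,\infty\}$.

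If $0<K<\infty$, the same reasoning shows that $p$ equals a constant $p_0$ on $(0,K)$. Subadditivity then gives $p\le p_0$ almost everywhere. We may take $p$ to be non-decreasing on $(K,\infty)$, so it remains only to exclude $p(K+)<p_0$.

Choose $B_0\in C_c^\infty(\mathbb R)$ such that $E=(B_0*B_0)'$ satisfies $E(0)<0$. A suitable translate of any bump function will do. Put $B(y)=B_0((y-K/2)/\delta)$. For small $\delta$, the support of $B$ lies in $(0,K)$, so $\Lambda(B')=J(B)=0$. Moreover,
$$Q(B')=\int p(K+\delta v)E'(v)\,dv\longrightarrow\big(p_0-p(K+)\big)E(0)\quad\text{as }\delta\downarrow0 .$$
By (13) this limit is non-negative, so $p(K+)=p_0$. Hence $P$ is linear. ∎

*Proof of Theorem 3.* Since $\mu>0$, every $\mu_i$ is finite. Put $V=\varphi^{*2}/\mu^2$, which has Laplace transform $\lambda/\psi(\lambda)^2$, and define
$$\Gamma_i(u)=\mu_iV(u)+\sigma_iV'(u)+\int y_i\big[V(u)-V(u-|y|)\big]\,\nu(dy),\qquad u>0.$$

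We first check that $\Gamma_i$ is right-continuous. The measure $dV$ has an atom $W(0)^2$ at zero and density $V'=2W(0)W'+W'*W'$. The integral in $\Gamma_i$ is the convolution of $dV$ with
$$N_i(z)=\int y_i\mathbf 1_{\{|y|>z\}}\,\nu(dy).$$
Both $W'$ and $N_i$ are right-continuous and locally bounded on $(0,\infty)$, and integrable near zero. A convolution of two such functions is continuous on $(0,\infty)$, as one sees by splitting the integral at its midpoint. Right-continuity of $\Gamma_i$ follows.

If $\sigma_i\ne0$, then $X$ has a Gaussian part and so $V(0)=0$. In all cases, therefore,
$$\int_0^\infty e^{-\lambda u}\Gamma_i(u)\,du=\frac\lambda{\psi(\lambda)^2}\Big\{\mu_i+\sigma_i\lambda+\int y_i(1-e^{-\lambda|y|})\,\nu(dy)\Big\}.$$
Let $\psi_{[t]}$ and $W_{[t]}$ refer to $X+tX^i$ for $|t|\le1$. By the Lévy–Khintchine formula, the right-hand side above is the derivative of $-1/\psi_{[t]}(\lambda)$ at $t=0$.

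By (9), the function $t\mapsto1/W_{[t]}(u)$ is non-negative and convex on $[-1,1]$. Its values at $t=\pm1$ are at most $C(1+1/u)$, by the behaviour of scale functions at zero. Also, $W_{[t]}\le2/\mu$ for small $|t|$, by (2). Hence $t\mapsto W_{[t]}(u)$ has one-sided derivatives $D^\pm(u)$ at zero, and for small $|t|$,
$$|W_{[t]}(u)-W(u)|\le C'|t|(1+1/u).$$
This bound allows us to differentiate, from either side, the identity
$$\int_0^\infty e^{-\lambda u}(1-e^{-u})W_{[t]}(u)\,du=\frac1{\psi_{[t]}(\lambda)}-\frac1{\psi_{[t]}(\lambda+1)},\qquad\lambda>0.$$
Uniqueness of Laplace transforms gives $D^+=D^-=-\Gamma_i$ almost everywhere.

For almost every $u$, the convex function $F$ therefore has all its partial derivatives at $(\mathbf 1,u)$. It is then differentiable there [20, Theorem 25.2]. By convexity and homogeneity,
$$F(\theta,v)\ge\frac{\sum_i\theta_i\Gamma_i(u)-vW'(u)}{W(u)^2}\quad\text{for all }(\theta,v),\tag{14}$$
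with equality at $(\theta,v)=(\mathbf 1,u)$. Right-continuity of $\Gamma_i$ and $W'$ extends both statements to every $u>0$.

Take $u=x$, so that $\mu W(x)=1-\varepsilon$. Then $W'(x)>0$, since otherwise $h$ would vanish on $[x,\infty)$ and $\varphi(x)$ would equal $1$. Formula (7) reads
$$k_i=\frac{\Gamma_i(x)-\mu_iW(x)/\mu}{W'(x)}.$$
If $\sum_i\theta_iX^i$ survives with probability at least $1-\varepsilon$ from capital $v$, then
$$F(\theta,v)\le\frac{\sum_i\theta_i\mu_i}{1-\varepsilon}=\frac{\sum_i\theta_i\mu_i}{\mu W(x)}.$$
Combining this with (14) gives $v\ge\sum_i\theta_ik_i$. Both inequalities are equalities at $(\mathbf 1,x)$, so $\sum_ik_i=x$. ∎

*Proof of Theorem 4.* The maps $r\mapsto c_r$ and $r\mapsto\mu_r$ are concave, so the profitable treaties form a convex set. This set contains $r(y)=y$ but not $r=0$. Outside it, $\varphi_r(x)=0$.

*Part (i).* For profitable $r$ put
$$I(r)=\frac1{W_r(x)}-\mu_r=\mu_r\Big(\frac1{\varphi_r(x)}-1\Big)\ge0.$$
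Let $r$ and $r'$ be profitable, and put $r_t=(1-t)r+tr'$ for $0<t<1$. The retained processes are driven by the same claims, and
$$X^{r_t}_s=(1-t)X^r_s+tX^{r'}_s+c_0s$$
for some $c_0\ge0$. Apply (5) to these three summands, with capitals $(1-t)x$, $tx$ and $\delta\downarrow0$. The drift contributes $c_0$ to both the right-hand side of (5) and $\mu_{r_t}$. Hence $I$ is convex. For each $o\ge0$ the set
$$\{r:\varphi_r(x)\ge1/(1+o)\}=\{r\text{ profitable}:I(r)-o\mu_r\le0\}\tag{15}$$
is therefore convex, which proves quasi-concavity.

The maps $c_r$ and $\mu_r$ are continuous for the norm of $L^1(\nu)$. If $c_r>0$, then
$$dW_r=\sum_{n\ge0}c_r^{-n-1}\big(\nu\{r>z\}\,dz\big)^{*n}.$$
On $[0,x]$ the $n$th term has mass at most $c_r^{-1}(x\nu(0,\infty)/c_r)^n/n!$. Also,
$$\int_0^\infty|\nu\{r>z\}-\nu\{r'>z\}|\,dz\le\int|r-r'|\,d\nu.$$
So $dW_r$, restricted to $[0,x]$, depends continuously on $r$ in total variation as long as $c_r>0$.

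A norm limit $r$ of profitable treaties has $c_r\ge\int r\,d\nu$. This forces $c_r>0$, because the treaty $r=0$ has a negative net premium. It follows that the sets (15) are norm closed, and hence weakly closed. The set of all treaties is an order interval of $L^1(\nu)$ and so is weakly compact. The maximum is therefore attained.

*Part (ii).* For two treaties with positive net premiums, (10) gives
$$W_{r'}(x)-W_r(x)=\int_{[0,x]}\Big\{c_r-c_{r'}+\int\big[r'\wedge(x-z)-r\wedge(x-z)\big]\,d\nu\Big\}\,(dW_r*dW_{r'})(dz).\tag{16}$$
Let $r$ be profitable, let $r'$ be any treaty, and put $\delta=r'-r$. We use a dot for the right derivative along $r_t=r+t\delta$ at $t=0$. Then
$$\dot c=\int\pi'(y-r(y))\,\delta(y)\,\nu(dy),\qquad\dot\mu=\dot c-\int\delta\,d\nu.$$
Apply (16) to $r$ and $r_t$, and divide by $t$. The integrands are uniformly bounded and converge pointwise, while the measures converge in total variation to $d\varphi_r^{*2}/\mu_r^2$. We obtain
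$$\mu_r^2\,\dot W(x)=-\dot c\,\varphi_r^{*2}(x)+\int\delta(y)\,\varphi_r^{*2}(x-r(y))\,\nu(dy),$$
where $\varphi_r^{*2}$ in the integral is replaced by its left limit when $\delta(y)>0$.

Write $H_y'(z;\delta)$ for the one-sided derivative of (8) at $z$ in the direction $\delta$. Since $\varphi_r=\mu_rW_r$, the preceding formulas combine to give
$$\mu_r\,\dot\varphi(x)=-\big[\varphi_r(x)-\varphi_r^{*2}(x)\big]\int H_y'\big(r(y);\delta(y)\big)\,\nu(dy).\tag{17}$$
The factor in square brackets is at least $\varphi_r(0)(1-\varphi_r(x))$. This is positive, because $r$ does not vanish $\nu$-almost everywhere.

Suppose that $r(y)$ fails to minimise $H_y$ on a set of positive $\nu$-measure. Let $r'(y)$ be the smallest minimiser of $H_y$ on $[0,y]$, which is a measurable function of $y$. By convexity,
$$H_y'(r(y);\delta(y))\le H_y(r'(y))-H_y(r(y)).$$
Thus (17) gives $\dot\varphi(x)>0$, and $r$ is not optimal.

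Conversely, suppose that $r(y)$ minimises $H_y$ almost everywhere. Then (17) gives $\dot\varphi(x)\le0$ for every $r'$. If $r'$ is profitable, the function
$$\Delta(t)=I(r_t)-\frac{I(r)}{\mu_r}\,\mu_{r_t}=\mu_{r_t}\Big(\frac1{\varphi_{r_t}(x)}-\frac1{\varphi_r(x)}\Big)$$
is convex on $[0,1]$, with $\Delta(0)=0$ and $\Delta'(0+)\ge0$. Hence $\Delta(1)\ge0$, that is, $\varphi_{r'}(x)\le\varphi_r(x)$.

*Part (iii).* Let $M_0<M<M_1$. We may assume that the retentions $M_0$ and $M_1$ are both profitable. Choose a convex combination $r$ of $y\wedge M_0$ and $y\wedge M_1$ with the same $\nu$-integral as $r'(y)=y\wedge M$. Since $\pi$ is linear, $c_r=c_{r'}$ and $\mu_r=\mu_{r'}$.

For every $z\ge0$ we have $\int(r'\wedge z)\,d\nu\ge\int(r\wedge z)\,d\nu$. For $z\le M$ this holds because $r(y)\le y$. For $z>M$ it holds because the left-hand side equals $\int r\,d\nu$. By (16), $\varphi_{r'}(x)\ge\varphi_r(x)$. By part (i), $\varphi_r(x)$ is at least the smaller of the survival probabilities under the retentions $M_0$ and $M_1$. ∎
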